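# Complete classification of the geodesic motions in Kerr-Sen-AdS₄ spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the timelike and null geodesics of every non-extremal rotating Kerr-Sen-AdS₄ black hole, with proofs that hold for all parameter values. Exactly eight radial configurations occur for particles. The dilatonic charge $b$ creates no new radial orbit type, and it removes types at two sharp thresholds. Orbits on the negative sheet exist if and only if $b<a$. Bound orbits between $r=0$ and the inner horizon exist if and only if $a^2(M+4b^3/l^2)>b(M-b-a^2b/l^2)^2$. We also show that only equatorial geodesics and principal null rays reach the singularity. Finally, each inclination has exactly one marginally stable spherical orbit outside the horizon, whose radius is monotonic in the inclination. In particular, the ISCO is unique for each sense of rotation.

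## I. Introduction

Black hole images, accretion discs and inspirals are all interpreted through geodesics, so it is useful to know exactly which orbits a given black hole admits. For the Kerr metric the problem was separated by Carter [1], who also showed that only equatorial geodesics reach the ring singularity. Wilkins [2] used Descartes' rule of signs to restrict the bound orbits. Classifications of the exterior motion were given by Compère, Liu and Long [3] and recently by Piattella [4], who also treats the Schwarzschild-de Sitter metric. Bound orbits behind the inner horizon are discussed in [5], and Carter's result on the ring was extended to Kerr-de Sitter in [6].

With a negative cosmological constant or a dilaton, the orbit types have mostly been read off from parametric diagrams drawn at sample parameter values. This was done for Kerr-(A)dS by Hackmann, Lämmerzahl, Kagramanova and Kunz [7], for Kerr-Sen in [8, 9], and for the $U(1)^2$ dyonic black holes of gauged supergravity by Flathmann and Grunau [10]. These papers also integrate the equations in elliptic or hyperelliptic functions. For Kerr-Sen without a cosmological constant, Descartes' rule was applied to the innermost stable circular orbit (ISCO) in [11], and trapped photons were analysed in [12].

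Cai, He, Wang, Han and Yang [13] studied the Kerr-Sen-AdS₄ solution of [14]. They listed candidate orbit types in detail when the radial polynomial has at most two real zeros, and concluded that the dilatonic charge enriches the set of orbits. Diagrams and candidate lists do not show that a classification is exhaustive, nor for which black holes a given type exists. We settle both questions here. The outcome reverses the conclusion of [13]: the dilatonic charge can only remove radial orbit types. Our proofs include the Kerr-AdS₄ case $b=0$.

Section II describes the metric. Section III expresses the radial and latitudinal equations through one polynomial. Section IV contains the classification, the two thresholds and the results on the ISCO. Section V concludes.

## II. The Kerr-Sen-AdS₄ black hole solution

Let $M$ be the mass parameter, $a$ the rotation parameter, $b\ge0$ the dilatonic charge and $l=1/g$ the AdS radius. We set

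$$y=r+b,\qquad x=r^2+2br=y^2-b^2,\qquad \xi=-a^2\cos^2\theta .$$

The metric of [14] is

$$ds^2=-\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{x+a^2}{\Xi}d\varphi\Big)^2,\tag{1}$$

where $\rho^2=x-\xi$, $\Delta_\theta=1+g^2\xi$, $\Xi=1-g^2a^2$, and

$$\Delta=D(x)-2Mr,\qquad D(x)=(1+g^2x)(x+a^2).\tag{2}$$

On each of the half-lines $y>0$ and $y<0$ we may use $x$ as the coordinate. A subscript $x$ denotes $d/dx$ and a prime denotes $d/dr$. We have

$$\Delta_x=1+g^2a^2+2g^2x-\frac My,\qquad \Delta_{xx}=2g^2+\frac{M}{2y^3},\qquad \Delta_{xxx}=-\frac{3M}{4y^5}.\tag{3}$$

Thus $\Delta$ is strictly convex in $x$ for $r>0$. Throughout, we assume that $0<a<l$ and that $\Delta$ has two positive zeros $r_-<r_+$. Then $\Delta_x<0$ on $(0,r_-]$ and $\Delta_x>0$ on $[r_+,\infty)$. At $r_+$ we have $2Mr=D>x>2br$, so

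$$M>b .$$

The spacetime is the component of $\{\rho^2>0\}$ containing $r>0$, continued through the horizons in the usual way. It contains no further horizon, because $r<0$ and $x>-a^2$ imply $\Delta>0$. The singular set $\rho^2=0$ is $y^2+a^2\cos^2\theta=b^2$ (see [8] for its shape). We call the region $y<0$, $\rho^2>0$ the *negative sheet*. It belongs to the spacetime if and only if $b<a$.

## III. The geodesic equations

Let $\varepsilon=1$ for particles and $\varepsilon=0$ for light. Let $E$, $L$ and $K$ be the energy, the angular momentum and the Carter constant. In Mino time [15], $d\tau=\rho^2d\lambda$, the separated equations are [13]

$$\Big(\frac{dr}{d\lambda}\Big)^2=R=P(x)^2-\Delta\,(K+\varepsilon x),\qquad P(x)=Ex+a(aE-L\Xi),\tag{4}$$

$$\Big(\frac{d\theta}{d\lambda}\Big)^2=\Theta=\Delta_\theta(K+\varepsilon\xi)-\frac{(aE\sin^2\theta-L\Xi)^2}{\sin^2\theta}.\tag{5}$$

The equations for $t$ and $\varphi$ impose no further restriction. Choosing $(E,L)$ amounts to choosing an arbitrary linear function $P$. The modified Carter constant is $Q=K-(aE-L\Xi)^2$.

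Following the symmetry between the two coordinates in Carter's separable metrics [16], define

$$F(x)=P(x)^2-D(x)(K+\varepsilon x).\tag{6}$$

For particles $F$ is a cubic with leading coefficient $-g^2$. For light it has degree at most two, and the coefficient of $x^2$ is $A=E^2-g^2K$. Substitution gives

$$R=F(x)+2Mr(K+\varepsilon x),\qquad a^2\sin^2\theta\;\Theta=-F(\xi),\qquad R(0)=F(0)=-a^2Q .\tag{7}$$

Equation (5) requires $K+\varepsilon\xi\ge0$, also on the axis. Hence $K\ge0$, and the allowed latitudes form the set

$$\mathcal I=\{\xi\in[m,0]:F(\xi)\le0\},\qquad m=\begin{cases}\max(-a^2,-K),&\varepsilon=1,\\ -a^2,&\varepsilon=0.\end{cases}\tag{8}$$

We call the constants *admissible* if $\mathcal I$ is not empty. This is automatic when $Q\ge0$.

Light with $K=0$ is elementary. Apart from the horizon generators, it has constant $\theta$, $P=E\rho^2$ and $dr/d\tau=\pm E\neq0$. These are the principal null rays. They end on the singular set if $a|\cos\theta|\le b$, and otherwise they run through all real $r$. In the lemmas and in the classification below we take $K>0$ for light.

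Where $r>0$ and $\Delta>0$ we write

$$R=(P-W)(P+W),\qquad W=\sqrt{\Delta(K+\varepsilon x)} .\tag{9}$$

Turning points are intersections of the straight line $P$ with the curves $\pm W$, which do not depend on $E$ or $L$. Differentiating twice gives

$$W_{xx}=\frac{\sqrt{K+\varepsilon x}}{4\Delta^{3/2}}\,\Sigma,\qquad \Sigma=2\Delta\Delta_{xx}-\Big(\Delta_x-\frac{\varepsilon\Delta}{K+\varepsilon x}\Big)^2 .\tag{10}$$

In particular, $w=\sqrt\Delta$ satisfies

$$w_{xx}=\frac{S}{4w^3},\qquad S=2\Delta\Delta_{xx}-\Delta_x^2,\qquad S_x=2\Delta\Delta_{xxx}<0 .\tag{11}$$

## IV. Analysis of the geodesic equations

### A. Types of latitudinal motion

**Lemma 1.** Suppose that $\xi\in\mathcal I$ and that $F(x_1)>0$ for some $x_1>\xi$. Then

$$F=g^2(x-e_1)(x-e_2)(e_3-x)\quad(\varepsilon=1),\qquad F=A(x-e_1)(x-e_2)\quad(\varepsilon=0),\tag{12}$$

with $m\le e_1\le\xi\le e_2<x_1$. For particles $x_1<e_3$, and for light $A>0$.

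*Proof.* For particles, $F$ has a zero in $[\xi,x_1)$ and another in $(x_1,\infty)$, so all three zeros are real. For light, $F(-l^2)=P(-l^2)^2\ge0$ and $-l^2<\xi<x_1$. A concave $F$ would therefore be positive at $\xi$, so $A>0$. In both cases the signs of $F(\xi)$ and $F(x_1)$ give the stated positions of $\xi$ and $x_1$.

It remains to show that $e_1\ge m$. The product $D(x)(K+\varepsilon x)$ vanishes at $m$ and is positive to the right of $m$. Hence $F(m)=P(m)^2\ge0$, and $F_x(m)\le0$ if $F(m)=0$. If $e_1<m$, then $m\in(e_1,e_2]$, and $F(m)\ge0$ forces $m=e_2$. Then $F(m)=0$ and $F_x(m)>0$, a contradiction. ∎

If $\mathcal I$ is not an interval containing $0$, Lemma 1 applies with some $x_1\le0$. This leaves three cases.

1. **Ordinary.** $Q\ge0$ and $\mathcal I$ is an interval containing the equator $\xi=0$.
2. **Vortical.** $Q<0$ and $\mathcal I=[e_1,e_2]$ with $e_2<0$, so the orbit stays in one hemisphere.
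3. **Split** (particles only). $Q\ge0$ and $\mathcal I=[e_1,e_2]\cup[e_3,0]$ with $e_2<e_3\le0$.

The third case does not appear in the diagrams of [7, 13], but it occurs for every black hole. Take $L=0$ and $\Xi<E^2<1$, so that

$$F=(x+a^2)\big[E^2(x+a^2)-(1+g^2x)(x+K)\big].$$

For $K=a^2$ the bracket vanishes at $-a^2$ and at $l^2(E^2-1)\in(-a^2,0)$, and it is positive in between. For slightly larger $K$ it is negative at $-a^2$. Then $F$ takes the signs $-,+,-$ at three successive points of $(m,0]$, the last being $0$. These signs persist on an open set of constants. So motion confined to one hemisphere does not require $Q\le0$.

### B. Types of radial motion

Fix admissible constants. A radius $r$ is *accessible* if $R(r)\ge0$ and $(r,\xi)$ lies in the spacetime for some $\xi\in\mathcal I$. A *range* is a connected component of the set of accessible radii. The *configuration* is the list of all ranges. Multiple zeros of $R$ are allowed; they give spherical orbits and orbits asymptotic to them.

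By (4), $R>0$ on $(r_-,r_+)$. Hence one range, which we call *central*, contains $[r_-,r_+]$. This already excludes all the types in [13] that have a turning point between the horizons. We use the following names, adapted from [7, 10].

| Type | Range |
|---|---|
| Many-world bound orbit, MBO | central, bounded, contained in $r\ge0$ |
| Two-world escape orbit, TEO | central, a half-line contained in $r\ge0$ |
| Crossover orbits, CMBO and CTEO | as above, but with a negative inner endpoint |
| Transit orbit, TrO | the whole real line |
| Bound orbits, BO$_+$, BO$_-$, BO$_n$ | bounded, in $r>r_+$, in $0\le r<r_-$, on the negative sheet |
| Escape orbits, EO$_+$, EO$_n$ | a half-line in $r>r_+$, on the negative sheet |

An equatorial orbit that ends on the ring $r=0$ is counted with the corresponding type.

The next lemma uses the black hole condition $M>b$ to control negative radii.

**Lemma 2.** (a) Let $r<0$, $R(r)\ge0$ and $x>\xi$ for some $\xi\in\mathcal I$. Then (12) holds and

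$$\rho^2\ge x-e_2\ge c|r| ,\tag{13}$$

where $c>0$ can be chosen uniformly on bounded sets of $r$. If $Q\ge0$, then also $e_2\ge0$ and $r\le-2b-c$.

(b) If $Q=0$ and $\mathcal I$ contains a point $\xi<0$, then $R'(0)>0$.

*Proof.* (a) Here $K+\varepsilon x>0$, so (7) gives $F(x)\ge2M|r|(K+\varepsilon x)>0$ and Lemma 1 applies. For light we get $2MK|r|\le A(x-e_1)(x-e_2)$, which implies (13). For particles $x-e_1\le x+K$, so

$$2M|r|\le g^2(x-e_2)(e_3-x),\tag{14}$$

which again implies (13).

If $Q\ge0$, then $F(0)\le0$. So either $e_2\ge0$, or the geodesic is timelike and $e_3\le0$. In the second case $-a^2\le e_2<x<e_3\le0$. The right side of (14) is then at most $g^2a^2|x|\le 2b|r|$, which contradicts $M>b$. Hence $e_2\ge0$, and (13) gives $|r|(|r|-2b)=x\ge c|r|$.

(b) We have $K>0$ and $R'(0)=2bF_x(0)+2MK$. Only the case $F_x(0)<0$ needs an argument. In that case $F>0$ just to the left of $0$, and Lemma 1 shows that $\varepsilon=1$ and $e_3=0$. Then $|F_x(0)|=g^2e_1e_2\le g^2a^2K<K$, so $R'(0)\ge2K(M-b)>0$. ∎

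**Lemma 3.** Let $E$ and $L$ be arbitrary, and count zeros with multiplicity. For particles with $K\geq0$, $R$ has at most four zeros in $y\ge0$ and at most three in $\{y<0,\ x>-K\}$. For light, $R$ has at most three zeros in $y\ge0$.

*Proof.* Since $F(y^2-b^2)$ is even in $y$, (7) gives for particles

$$R=-g^2y^6+c_4y^4+2My^3+c_2y^2+c_1y+c_0 .\tag{15}$$

The first three coefficients contain exactly one sign change, so there are at most four in all. A zero of order $k\le3$ at $y=0$ removes the last $k$ coefficients. Descartes' rule now gives the first bound. For light, $R=Ay^4+c_2y^2+2MKy+c_0$, and the same argument gives three.

For particles with $y<0$ and $x>-K$, (3) and (4) give

$$\Big(\frac{R}{K+x}\Big)_{xxx}=-\frac{6P(-K)^2}{(K+x)^4}+\frac{3M}{4y^5}<0 .$$

Rolle's theorem then allows at most three zeros. ∎

**Theorem 1 (particles).** For admissible constants, the configuration consists of at most one BO$_n$ together with

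- MBO, MBO + BO$_+$ or MBO + BO$_-$, if $Q\ge0$;
- CMBO, if $Q<0$.

In the split case the configuration is a single MBO.

*Proof.* All ranges are bounded, since $R\to-\infty$ as $r\to\pm\infty$.

Let $Q\ge0$, so that $R(0)\le0$. By Lemma 2, no range joins negative to non-negative radii, and the single point $r=0$ is not a range. Each range in $r\ge0$ uses at least two zeros of $R$: its endpoints, or a multiple zero if it is a single point. By Lemma 3 there is at most one such range besides the central one. A negative range lies in $\{y<0,\ x>e_2\}$ and by (13) stays away from $x=e_2\geq -K$. It also uses two zeros, so there is at most one.

Whenever (12) holds we can write

$$R=r(K+x)(2M-f),\qquad f=g^2\,\frac{x-e_1}{x+K}\,(x-e_2)\Big(r+2b-\frac{e_3}{r}\Big).\tag{16}$$

Since $e_1\ge-K$, the first fraction is non-decreasing in $x$.

Let $Q<0$. Then $e_2<0<e_3$ and $R(0)>0$. For $r>0$, $f$ is non-positive up to $x=e_3$, and afterwards it has positive derivative and tends to infinity. So $R$ has exactly one positive zero, and this zero is simple. For $-b\le r<0$ and $x>e_2$, all factors of $f$ are positive and non-decreasing in $r$. The condition $f\ge2M$ therefore defines an interval adjoining $r=0$. Hence only the central range meets $y\ge0$, and it is a CMBO. Any other range uses two zeros in $y<0$, so there is at most one.

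In the split case $e_2<0$, and Lemma 2 excludes negative radii. For $r>0$ put $u_0=x/(x+K)$ and $u_i=x/(x-e_i)$, so that $0<u_0\le u_1\le u_2\le u_3\le1$. Then

$$\frac{rf'}{f}=\beta U-1,\qquad \beta=\frac{2(r+b)}{r+2b}>1,\qquad U=u_1+u_2+u_3-u_0 ,$$

and $\beta$ is non-decreasing. At a critical point of $f$ we have $2u_2\le U<1$, so $u_0\le u_1\le u_2<1/2$. Consequently

$$xU_x=\sum_{i=1}^3u_i(1-u_i)-u_0(1-u_0)\ge u_2(1-u_2)>0 .$$

Every critical point is thus a strict minimum, and $\{f\le2M\}$ is an interval. ∎

**Theorem 2 (light).** For admissible constants with $K>0$, the configuration is as follows.

- If $A\le0$, then $Q\geq0$ and it is a single MBO.
- If $A>0$ and $Q\ge0$, it is TEO, TEO + BO$_-$ or MBO + EO$_+$, together with exactly one EO$_n$ when $b<a$.
- If $A>0$ and $Q<0$, it is either a single TrO, or a CTEO together with exactly one EO$_n$ when $b<a$.

In particular, light has no BO$_+$ and no BO$_n$.

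*Proof.* Let $A\le0$. By Lemmas 1 and 2, $F\le0$ for $x\ge0$ and no negative radius is accessible. If $F$ were constant, $F(-l^2)\ge0$ would make it zero. This would give $KD=P^2$, which is impossible because $D$ has distinct zeros. Hence $R=F+2MKr\to-\infty$ as $r\to\infty$. Since $R$ is strictly concave in $x$ for $r>0$, there is exactly one range, and it is bounded.

Let $A>0$. Then (12) holds and $R\to+\infty$ as $r\to\pm\infty$. On $y<0$ we have $R_{xx}=2A-MK/(2y^3)>0$. So the part of $\{y<0,\ x>e_2\}$ where $R<0$ is a bounded interval, possibly empty. If $e_2\ge-b^2$, then by (13) this interval is non-empty and reaches $x=e_2$.

If $Q\ge0$, then $e_2\ge0$, and the negative sheet carries exactly one EO$_n$. In $r\ge0$ the unbounded range uses at least one zero and each bounded range at least two. Lemma 3 allows at most one bounded range.

If $Q<0$, then $e_2<0$, $R(0)>0$, and $R$ increases with $r$ on $\{y\ge0,\ x>e_2\}$. For $b\ge a$ this gives a CTEO. For $b<a$ it shows, together with the convexity on $y<0$, that the inaccessible radii form one bounded interval of negative $r$, possibly empty. ∎

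For $b>0$ the singular set extends away from the equator. Nevertheless, Carter's result survives with a single exception.

**Theorem 3.** A timelike or null geodesic that reaches $\rho^2=0$ at a finite affine parameter is either equatorial or a principal null ray with $a|\cos\theta|\le b$.

*Proof.* Principal rays were treated in Section III. For any other geodesic, suppose that $\rho^2\to0$ along a sequence of its points. Then $r$ is bounded along the sequence. We have $\rho^2\ge r^2$ for $r\ge0$, and (13) holds for $r<0$. Hence $r\to0$ and $\xi\to0$. By (7), $Q=0$, and by Lemma 2(a) the orbit stays in $r\ge0$.

Suppose the geodesic is not equatorial. Since $\theta=\pi/2$ is a multiple zero of $\Theta$, it can be approached only as $|\lambda|\to\infty$. By Lemma 2(b), $r=0$ is a simple turning point, so $r(\lambda)$ either oscillates periodically or tends to a positive limit. Then $\int\rho^2d\lambda\ge\int x\,d\lambda$ diverges, and the affine parameter is infinite. ∎

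### C. Influence of the dilatonic charge

We now determine which configurations a given black hole realises.

**Theorem 4.**

(i) Orbits of type BO$_-$ exist, for particles as well as for light, if and only if

$$a^2\,(M+4g^2b^3)>b\,(M-b-g^2a^2b)^2 .\tag{17}$$

(ii) Each of the types BO$_n$, EO$_n$ and TrO exists if and only if $b<a$.

(iii) Every configuration of Theorems 1 and 2 that is compatible with (i) and (ii) occurs, except possibly MBO + BO$_-$ without BO$_n$ when $0<b<a$. In particular, all eight particle configurations and all six light configurations occur for every black hole with $b=0$.

*Proof.* We shall use the following observation. Let $P=\sqrt K\,p$ with a fixed linear function $p$ and $|p(0)|<a$, so that $Q>0$. For light $R/K=p^2-\Delta$, and for particles $R/K\to p^2-\Delta$ as $K\to\infty$. Strict signs of $R$ at finitely many radii therefore carry over from light to particles with large $K$.

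(i) For $b>0$, (3) and (11) give

$$b^3S(0)=a^2(M+4g^2b^3)-b(M-b-g^2a^2b)^2 .$$

For $b=0$, $S\to+\infty$ as $r\to0^+$. So in all cases (17) says that $S(0^+)>0$.

Suppose a BO$_-$ exists, and choose the overall sign of $(E,L)$ so that $P\ge W$ on it. The difference $P-W$ vanishes at its ends, and so has a local maximum at some point of $(0,r_-)$. There $W_{xx}\ge0$, so $\Sigma\ge0$. Since $\Delta_x<0$, (10) gives $S\ge\Sigma\ge0$ at that point. As $S$ is strictly decreasing, $S(0^+)>0$.

Conversely, let $S(0^+)>0$. Then $w$ is decreasing and strictly convex for small $x>0$. Let $p$ be the line through two points of its graph in this region. Then $0<p(0)<w(0)=a$, and $p^2-\Delta$ takes the signs $-,+,-$ inside $(0,r_-)$. This gives a BO$_-$ for light, and hence for particles with large $K$.

(ii) and (iii). Necessity in (ii) holds because there is no negative sheet for $b\ge a$. It remains to give examples. A type in square brackets is present exactly when $b<a$.

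1. By Theorem 2, the example in (i) is TEO + BO$_-$ [+ EO$_n$]. For particles with large $K$ it becomes MBO + BO$_-$ [+ BO$_n$].

2. The choice $P=0$ gives a single MBO, for particles and for light.

3. Let $P=Ex$ and $K>0$. Then $R=x^2(E^2-h)$ with $h=\Delta(K+\varepsilon x)/x^2$. This rational function of $r$ has finitely many critical values and diverges at $r=0$. For large $E$ there is thus one range in $r>0$, and $R>0$ at any prescribed $r<-2b$. We obtain MBO [+ BO$_n$] and TEO [+ EO$_n$].

4. For light, the same $h$ vanishes at $r_+$ and tends to $g^2K$ from above. Taking $g^2K<E^2<\max_{r>r_+}h$ gives MBO + EO$_+$ [+ EO$_n$]. For particles with large $K$ this becomes MBO + BO$_+$ [+ BO$_n$].

5. For particles, let $P=Ex$ with $E^2=\min_{x>0}D(x)(K+x)/x^2$, attained at $x_1$. Then $F\le0$ for $x\ge0$, so Lemma 2 excludes negative radii. Also $R>0$ at $x_1$. Since $D/x^2$ decreases strictly to $g^2$, we have $E^2/K\to g^2$ and $x_1\to\infty$ as $K\to\infty$. At a fixed large radius, $R/K\to g^2x^2-\Delta<0$. This gives MBO + BO$_+$ without BO$_n$.

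6. Let $P(0)=a\sqrt K>0$. Take $E$ so large that $F_x(0)>0$ and that $R>0$ at some $r<-2b$. Then $F<0$ at a small negative $\xi$, and $R<0$ at a small negative $r$. A slight increase of $P(0)$ preserves these signs and makes $Q<0$. We obtain CMBO [+ BO$_n$] and CTEO [+ EO$_n$].

7. Let $b<a$, $L=0$ and $K=a^2$. Then $-a^2\in\mathcal I$, and $x+a^2>0$ for all real $r$. A radius is accessible if and only if $E^2\ge\Delta(a^2+\varepsilon x)/(x+a^2)^2$. For large $E$ this gives a single CMBO for particles and a TrO for light.

8. Let $b=0$, $\varepsilon=1$ and $E=0$. The function $W^2=\Delta(K+r^2)$ starts at $a^2K$ with negative slope. For small $K$ it exceeds $a^2K$ at $r=r_-/2$. A constant $P^2$ slightly below $a^2K$ therefore gives a BO$_-$. Since $F<0$ for $x\ge0$, there is no BO$_n$. ∎

For $a,b\ll M,l$, condition (17) reads approximately $b<a^2/M$. A slowly rotating black hole therefore loses its inner bound orbits at a dilatonic charge far below the value $b=a$ that closes off the negative sheet.

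### D. ISCO

In this subsection $r>r_+$, and we take $P>0$, which selects future-directed orbits. By (9), a spherical orbit is a point where the line $P$ is tangent to $W$:

$$E=W_x,\qquad P(0)=W-xW_x .$$

At such a point $R_{xx}=-2WW_{xx}$. The orbit is radially stable if $W_{xx}>0$ and unstable if $W_{xx}<0$.

We first record three properties of the exterior.

- At $r_+$ we have $S=-\Delta_x^2<0$. By (11), $S<0$ and $w_{xx}<0$ for all $r>r_+$.
- The function $x\Delta_x-\Delta$ is positive at $r_+$ and has derivative $x\Delta_{xx}>0$. Hence $x\Delta_x>\Delta$, or equivalently $2xw_x>w$.
- Expansion at infinity gives, with $j_\infty=(1+g^2a^2)/(2g)>a$,

$$w=gx+j_\infty+O(x^{-1/2}),\qquad w_x=g+O(x^{-3/2}),\qquad w_{xx}=O(x^{-5/2}).\tag{18}$$

It follows that $j=w-xw_x$ increases strictly from $-\infty$ to $j_\infty$.

The proofs of Theorems 1 and 2 show that a multiple positive zero of $R$ requires $Q\ge0$. For particles with $K=0$ this would force $P(0)=0$, whereas $W-xW_x=\sqrt x\,(w/2-xw_x)<0$. So $K>0$, and we can measure the inclination by

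$$\mu=\frac{aE-L\Xi}{\sqrt K}\in[-1,1],\qquad Q=K(1-\mu^2).$$

The values $\mu=-1$ and $\mu=1$ give the corotating and counterrotating equatorial orbits.

**Lemma 4.** For particles and each $K\ge0$, $W_{xx}$ has exactly one zero $x_*(K)$ outside the horizon. It is negative before this point and positive after it. Moreover $dx_*/dK>0$, and $x_*\to\infty$ as $K\to\infty$.

*Proof.* By (10), $\Sigma$ is negative at $r_+$ and positive at large $x$. At any zero of $W_{xx}$, take $P$ to be the tangent line. Then $R$ has a zero of order at least three there. The number of zeros of $R$ in $[r_+,\infty)$ is odd, because $R>0$ just below $r_+$ and $R<0$ at infinity. By Lemma 3 this number is exactly three. So $R$ passes from positive to negative values at a triple zero, and $R_{xxx}=-2WW_{xxx}<0$. Thus $W_{xxx}>0$ at every zero of $W_{xx}$, and there is only one such zero.

Since $\Delta_x>\Delta/x\ge\Delta/(K+x)$, (10) gives $\partial_K\Sigma<0$. The implicit function theorem yields $dx_*/dK>0$. Finally, $\Sigma\to S<0$ at each fixed $x$ as $K\to\infty$, so $x_*\to\infty$. ∎

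**Theorem 5.** Fix $\mu\in[-1,1]$.

(a) Outside the horizon, spherical light orbits exist at exactly one radius $r_{\rm ph}(\mu)$, given by $j=a\mu$. They are unstable.

(b) Spherical particle orbits exist at $r>r_+$ if and only if $r>r_{\rm ph}(\mu)$. Their constants are uniquely given by

$$K=\frac{xz^2}{1-z^2},\qquad z=\frac{a\mu+\sqrt{a^2\mu^2+x\Delta_x-\Delta}}{\sqrt\Delta},\qquad E=W_x,\qquad L\Xi=aE-\mu\sqrt K .\tag{19}$$

(c) There is exactly one marginally stable radius $r_{\rm ms}(\mu)$. It is the unique solution with $r>r_{\rm ph}(\mu)$ of

$$\Big(a\mu+\sqrt{a^2\mu^2+x\Delta_x-\Delta}\Big)^2+x\Delta_x-\Delta=x\sqrt{2\Delta\Delta_{xx}} .\tag{20}$$

The orbits are radially unstable for $r<r_{\rm ms}$ and stable for all $r>r_{\rm ms}$.

(d) Both $r_{\rm ph}$ and $r_{\rm ms}$ are strictly increasing functions of $\mu$.

*Proof.* We have $P(0)=a\mu\sqrt K$. For light $W=\sqrt K\,w$, and tangency reads $a\mu=j$. The properties of $j$ and $w$ prove (a) and the monotonicity of $r_{\rm ph}$.

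For particles put $s=\sqrt{K+x}$ and $z=\sqrt K/s\in(0,1)$. Tangency gives

$$a\,\mu(x,K)=\frac{W-xW_x}{\sqrt K}=\frac1z\Big(j-\frac{wx}{2s^2}\Big)=\frac{wz}{2}-\frac{2xw_x-w}{2z}.\tag{21}$$

At fixed $x$, the last expression increases strictly with $K$, from $-\infty$ to $j$. A solution therefore exists if and only if $j>a\mu$, and it is unique. Solving the quadratic equation for $z$ gives (19).

Now let $\mu_*(K)=\mu(x_*(K),K)$. The derivative $\partial_x\mu=-xW_{xx}/(a\sqrt K)$ vanishes at $x_*$, so $d\mu_*/dK=\partial_K\mu>0$. As $K\to0$, $x_*$ tends to the exterior point $x_*(0)$ and $z\to0$. Hence $\mu_*\to-\infty$.

To find the limit $K\to\infty$, note that at $x_*$

$$0=\frac{W_{xx}}{s}=w_{xx}+\frac{w_x}{s^2}-\frac{w}{4s^4}>w_{xx}+\frac{w_x}{2s^2},$$

where we used $w<2xw_x\le2s^2w_x$. By (18), $s^{-2}=O(x_*^{-5/2})$. Hence $z\to1$ and $wx/s^2\to0$, and (21) gives $a\mu_*\to j_\infty>a$.

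Each $\mu\in[-1,1]$ therefore equals $\mu_*(K_0)$ for exactly one $K_0$, and $x_0=x_*(K_0)$ increases strictly with $\mu$. This defines $r_{\rm ms}$ and proves (d). Equation (20) is the condition $\Sigma=0$, written with $x/(K+x)=1-z^2$.

Finally, let $(x,K)$ be any spherical orbit with this $\mu$. At fixed $K$, the function $\mu(\cdot,K)$ is largest at $x_*(K)$. So $\mu\le\mu_*(K)$, and $K\ge K_0$. If $x<x_0$, then $x<x_*(K)$ and the orbit is unstable. If $x>x_0$, then $x=x_*(K_1)$ for some $K_1>K_0$, and $\mu(x,K_1)=\mu_*(K_1)>\mu(x,K)$. Hence $K<K_1$ and $x>x_*(K)$, so the orbit is stable. ∎

The two ISCO radii are $r_{\rm ms}(-1)<r_{\rm ms}(1)$. As a check, setting $b=g=0$ and $\mu=\mp1$ in (20) gives $r^2-6Mr\pm8a\sqrt{Mr}-3a^2=0$, the Kerr condition of [17].

Lemma 4 also gives the exact region of constants for which a particle can be bound outside the horizon. The slope $W_x$ falls from $+\infty$ to its minimum at $x_*$ and then rises to $+\infty$. If $E\le W_x(x_*)$, then $P-W$ is decreasing and there is no BO$_+$. Otherwise $W_x=E$ has two solutions $x_u<x_*<x_s$, which are the only local minimum and the only local maximum of $P-W$. A BO$_+$ then exists if and only if

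$$Q\ge0\qquad\text{and}\qquad W(x_s)-Ex_s\le a(aE-L\Xi)<W(x_u)-Ex_u .\tag{22}$$

## V. Conclusion

We have classified the latitudinal and radial motion of particles and light for all non-extremal Kerr-Sen-AdS₄ black holes with $0<a<l$. The lists are sharp, and every radial orbit type already occurs in Kerr-AdS₄. The dilatonic charge removes the orbits on the negative sheet when $b\ge a$, and it removes the inner bound orbits when (17) fails. It also lets some non-equatorial principal rays end on the singularity, which no other non-equatorial causal geodesic reaches. Outside the horizon, the marginally stable spherical orbit is unique for each inclination, and its radius increases from the corotating to the counterrotating ISCO.

We have not treated extremal black holes or naked singularities. Within the family considered, one existence question remains open: for which parameters with $0<b<a$ a particle's inner bound orbit can occur without a companion orbit on the negative sheet.
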